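\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ph}{\varphi}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sBC}{\mathsf{BC}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Spc}{Spc}

\theoremstyle{plain}
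\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{vag}{Main Theorem, informally}
\newtheorem*{exmp}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Abstract isomorphisms]{Abstract isomorphisms of locally isotropic groups over arbitrary commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Borel--Tits theorem on abstract isomorphisms for absolutely simple adjoint group schemes of local isotropic rank at least $2$ over arbitrary commutative rings. No root grading is required and no prime has to be invertible. Every isomorphism of elementary groups is induced by a ring isomorphism and an isomorphism of group schemes, except on a direct factor that is a perfect ring of characteristic $2$ or $3$, where a very special isogeny may occur. The only restriction is that none of seven explicit groups over $\F_2$ appears as a fibre. Each of the seven does give a counterexample.
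\end{abstract}

\maketitle

\section{Introduction}

Borel and Tits \cite{BT} proved that an abstract isomorphism between isotropic absolutely simple adjoint groups over infinite fields is composed of a field isomorphism and a special isogeny. Outside characteristics $2$ and $3$ the isogeny is an isomorphism. One would like to have the same statement over commutative rings. In rank one it fails already for polynomial rings \cite{Reiner}, so the rank is assumed to be at least $2$.

The most general result known to us is due to Gvozdevsky \cite[Theorem 3.1]{Gv}. It assumes that $2$ is invertible ($6$ for $\sG_2$), that one of the group schemes is root graded by a Tits index, and that its Weyl elements satisfy two further conditions. The case of an arbitrary group scheme containing a split torus of rank $2$ is left open there. We remove all these assumptions, and we need the split torus only locally.

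We recall the earlier work in three groups. The first consists of results that our proof uses.

$\bullet$ Isomorphisms over fields are described in \cite{BT} and, for finite fields, in \cite{GLS}. Simplicity of the elementary group over a field is due to Tits \cite{Tits}.

$\bullet$ Relative root subschemes and the local-global principle come from Petrov and Stavrova \cite{PS}. Their commutators were studied further by Luzgarev and Stavrova \cite{LS}.

\smallskip
The second group consists of results that overlap with ours.

$\bullet$ Besides \cite{Gv}, there are Bunina's theorems on Chevalley groups \cite{Bun1,Bun2}. Petechuk \cite{Pet} found non-standard automorphisms of $\mathrm{SL}_3$ over rings without $1/2$.

$\bullet$ Bunina and Makadiya \cite{BM} classified automorphisms of twisted Chevalley groups over rings with $1/2$ ($1/6$ for triality). They allow ramified twists, which do not give reductive group schemes and are not covered here.

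$\bullet$ Elementary groups under a local rank condition were first constructed by Voronetsky \cite{Vor}. Normal subgroups of isotropic groups were classified in \cite{SS} when the structure constants are invertible, and for odd orthogonal groups in \cite{Dan}. We prove the weaker statement that we need without these restrictions.

\smallskip
The third group concerns deformations.

$\bullet$ Dorobisz \cite{Dor} and Eardley and Manoharmayum \cite{EM} showed that a complete local ring $R$ is, with a few exceptions, the universal deformation ring of $\mathrm{SL}_n(R)$. Other types are treated in \cite{AB}. Related vanishing and non-splitting theorems are in \cite{CPS,Vol,Vas}. Many cases of our Proposition~\ref{cocycles} can be extracted from these papers. We give a uniform proof, because we need all twisted types and all small fields.

\smallskip
Two ideas are taken from \cite{Gv}: to describe the desired data by a scheme and prove that it is smooth, and to control infinitesimal deformations by commuting root elements. Our main new step is a reduction to \emph{finite} rings. Over a finite ring every simple group scheme is quasi-split, and so the root grading becomes unnecessary.

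\begin{vag}
Let $G_1$ and $G_2$ be absolutely simple adjoint group schemes of local isotropic rank at least $2$ over commutative rings $R_1$ and $R_2$. Suppose that neither has a fibre of type $\sA_2$, $\sA_3$, ${}^2\sA_3$, $\sB_2$, $\sB_3$, $\sD_4$ or $\sG_2$ over $\F_2$. Then every isomorphism of their elementary groups comes from a ring isomorphism and a special isogeny. None of the seven types can be dropped from the list.
\end{vag}

\begin{exmp}
Let $P_i$ be finitely generated projective $R_i$-modules of constant rank at least $5$, possibly indecomposable. If the elementary subgroups of $\mathrm{PGL}(P_1)$ and $\mathrm{PGL}(P_2)$ are isomorphic, then $\End(P_2)=A'\times A''$ with $\End(P_1)\simeq A'\times (A'')^{\mathrm{op}}$.
\end{exmp}

We do not classify all isomorphisms in the presence of the seven fibres, and we treat only adjoint groups.

Sections~\ref{notation} and~\ref{statement} contain the definitions and the precise statements. Section~\ref{auxiliary} constructs generators of the elementary group. The proof occupies Sections~\ref{fields}--\ref{finale}. Section~\ref{bigger} passes to bigger subgroups, and Section~\ref{sharp} gives the counterexamples.

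\section{Definitions, conventions and notation}\label{notation}

\subsection*{Rings, groups and roots}
Rings are commutative with $1$, and ``finitely generated ring'' means finitely generated over $\Z$. We put ${}^gx=gxg^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. In a simply laced system all roots are long. A root $c$ is \emph{ultrashort} if $2c$ is a root.

\subsection*{Simple group schemes}
A \emph{simple} group scheme $G$ over $R$ is an fppf form of the adjoint Chevalley--Demazure scheme of an irreducible root system $\tPhi$. We write $G(R,I)$ for the kernel of $G(R)\to G(R/I)$. The scheme of isomorphisms between two simple group schemes is smooth and affine, and an automorphism that is trivial modulo a nilpotent ideal is inner \cite[Exp.~XXIV]{SGA}. Hence, by Lang's theorem, a simple group scheme over a finite local ring with residue field $k$ comes from a quasi-split one over the Witt vectors $W(k)$.

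We say that $G$ has \emph{local rank at least $2$} if $G_{R_\m}$ contains $\mathbb G_m^2$ for every maximal ideal $\m$. A fibre $G_{R/\m}$ is \emph{exceptional} if $R/\m=\F_2$ and its type is one of
$$\sA_2,\quad \sA_3,\quad {}^2\sA_3,\quad \sB_2,\quad \sB_3,\quad \sD_4,\quad \sG_2 .$$
A symbol without a superscript denotes the split form. We call $G$ \emph{admissible} if it is simple, has local rank at least $2$, and has no exceptional fibres.

\subsection*{Elementary subgroups}
Let $G$ have local rank at least $2$. If $G$ has a proper parabolic subgroup, then an element of $G(R)$ is called \emph{elementary} if it is a product of points of two opposite unipotent radicals. We use two results of \cite[Theorem 1 and Lemma 17]{PS}.
\begin{itemize}
\item[(E1)] The subgroup of elementary elements does not depend on the parabolic subgroups. In particular it is normal.
\item[(E2)] If $g\in G(R[t])$, $g(0)=1$, and $g$ is elementary over every $R_\m[t]$, then $g$ is elementary.
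\end{itemize}
In general, let $E(R)$ be generated by the elements $g(1)$, where $g\in G(R[t])$, $g(0)=1$, and $g$ is elementary over every $R_\m[t]$. By (E1) this is a normal subgroup of $G(R)$, functorial in $R$. By (E2) it is the usual elementary subgroup whenever a proper parabolic subgroup exists. We put $C(I)=E(R)\cap G(R,I)$.

\subsection*{Very special isogenies}
Let $\tPhi$ be not simply laced. Put $p=3$ for $\sG_2$ and $p=2$ otherwise. Over an $\F_p$-algebra there is an isogeny $\tau\colon G\to G^*$ onto a simple group scheme of the dual type \cite[\S3]{BT}. In the split case it sends $x_\gamma(t)$ to $x_{\gamma^*}(\pm t)$ if $\gamma$ is long and to $x_{\gamma^*}(\pm t^p)$ if $\gamma$ is short. The bijection $\gamma\mapsto\gamma^*$ preserves angles and exchanges long and short roots. The general case is obtained by twisting, since all automorphisms in these types are inner. An isomorphism $\Xi$ of group schemes induces an isomorphism $\Xi^*$ of their duals, and $\tau\circ\tau$ is the relative Frobenius. A \emph{very special isogeny} is $\tau$ followed by an isomorphism.

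\subsection*{Standard and special homomorphisms}
Let $G'$ be simple over $R'$. A homomorphism $\theta\colon E(R)\to G'(R')$ is \emph{standard} if $\theta=\Theta\circ\ph_*$ for a ring homomorphism $\ph\colon R\to R'$ and an isomorphism $\Theta\colon{}^\ph G\to G'$. It is \emph{special} if the same holds with a very special isogeny $\Theta$. It is standard (special) \emph{at} a prime of $R'$ if it becomes so over an algebraic closure of the residue field.

\section{The main results and an outline of the proof}\label{statement}

\begin{thm}\label{main}
Let $G_1$ and $G_2$ be admissible over $R_1$ and $R_2$, and let $\theta\colon E_1(R_1)\to E_2(R_2)$ be an isomorphism of abstract groups. Then $\theta=\Theta\circ\ph_*$ for a unique pair consisting of a ring isomorphism $\ph\colon R_1\to R_2$ and a homomorphism $\Theta\colon{}^\ph G_1\to G_2$ of the following kind. There is a decomposition $R_2=R'\times R''$ such that
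\begin{enumerate}
\item over $R'$, the homomorphism $\Theta$ is an isomorphism;
\item either $R''=0$, or the root systems are not simply laced, $R''$ is a perfect $\F_p$-algebra, and over $R''$ the homomorphism $\Theta$ is a very special isogeny.
\end{enumerate}
Conversely, every such pair gives an isomorphism $E_1(R_1)\to E_2(R_2)$.
\end{thm}

The heart of the proof is a statement about homomorphisms, in which the target need not be isotropic.

\begin{thm}\label{rigid}
Let $G$ be admissible over $R$ and let $G'$ be simple over $R'$. If a homomorphism $\theta\colon E(R)\to G'(R')$ is standard at every maximal ideal of $R'$, then $\theta$ is standard, and the pair $(\ph,\Theta)$ is unique.
\end{thm}

The plan is as follows. We show that $E(R)$ is finitely generated if $R$ is (Section~\ref{auxiliary}), which lets us assume that $R$ and $R'$ are finitely generated. The pairs $(\ph,\Theta)$ then form a scheme of finite type over $R'$, and we prove that it is an open subscheme of $\Spec R'$ (Section~\ref{scheme}). This can be tested on finite local rings. A weak congruence subgroup property (Section~\ref{normal}) makes the source ring finite as well, and what remains is a computation of cocycles (Section~\ref{finite}). Very special isogenies need a second computation (Section~\ref{special}).

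\section{Auxiliary results}\label{auxiliary}

In this section and in Section~\ref{normal}, $G$ is simple of local rank at least $2$ and has no fibre of type $\sB_2$ or $\sG_2$ over $\F_2$.

\subsection*{Commutator identities}
Let $R$ be local, and fix two opposite minimal parabolic subgroups. The relative root system $\Phi$ is irreducible of rank at least $2$. By \cite[Theorem 2, Lemmas 6 and 9]{PS} there are free modules $V_c$ and embeddings $X_c\colon V_c\to G$, $c\in\Phi$, whose points generate the elementary subgroup. The map $X_c$ is additive up to a factor $X_{2c}(\cdot)$ whose argument is homogeneous of degree $2$. If $a$ and $b$ do not point in opposite directions, then
$$[X_a(\xi u),X_b(\eta v)]=\prod_{i,j>0}X_{ia+jb}\bigl(\xi^i\eta^jN_{ij}(u,v)\bigr).$$
We use the following parts of \cite[Lemma 2]{LS}, for independent $a$ and $b$.
\begin{itemize}
\item[(N1)] The values of $N_{11}$ span $V_{a+b}$ if $a-b\notin\Phi$, or if $\tPhi$ is simply laced, or if $\tPhi=\sB_n$ and two long absolute roots over $a$ and $b$ add up to a root.
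\item[(N2)] If $a+b,a+2b\in\Phi$ and $2b\notin\Phi$, then $V_{a+2b}$ is spanned by $[V_{a+b},V_b]$ and the values of $N_{12}$. (For $\tPhi=\sG_2$ this is clear for the pairs used below.)
\end{itemize}

A root has \emph{class} $0$ if it lies in a closed subsystem $\sA_2$, or if it is a non-ultrashort root of $\Phi=\sB_2$ or $\sBC_2$. Ultrashort roots have class $2$, and the other roots have class $1$. The next lemma is a variant of the computations in the proof of \cite[Lemma 5]{LS}.

\begin{lem}\label{identities}
For each $c\in\Phi$ there is $j\in\{1,2\}$ such that every $X_c(\xi\eta^jw)$, $w\in V_c$, is a product of
\begin{itemize}
\item commutators $[X_a(\xi u),X_b(\eta v)]$, where $a,b$ are not collinear with $c$ and have class at most that of $c$;
\item elements $X_{c'}(\xi^k\eta^lw')$, where $k,l\ge1$ and $c'$ has smaller class than $c$.
\end{itemize}
\end{lem}
\begin{proof}
If $c$ lies in a closed $\sA_2$, write $c=a+b$ there. If $c=e_1$ is ultrashort, take $a=e_1-e_2$ and $b=e_2$. In both cases (N1) applies.

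Otherwise $c\in\{a+b,a+2b\}$, where a long root $a$ and a short root $b$ form a base of a subsystem $\sB_2$ or $\sG_2$. Let $\Lambda\subseteq V_{a+b}\oplus V_{a+2b}$ be spanned by the pairs $(N_{11}(u,v),N_{12}(u,v))$. By (N1) it projects onto $V_{a+b}$. Polarization in $v$ then gives $0\oplus[V_{a+b},V_b]\subseteq\Lambda$, so by (N2) it projects onto $V_{a+2b}$. If $\Phi$ has rank at least $3$, the other one of the roots $a+b$, $a+2b$ has class $0$, and we are done.

In rank $2$ any further roots $ia+jb$ are long roots of $\sG_2$. So it suffices to show that $\Lambda$ is everything, and by Nakayama's lemma we may do so over the residue field $k$. If $k\ne\F_2$, compare the pairs for $(u,rv)$ and $(ru,v)$, where $r^2\ne r$. If $\tPhi$ is simply laced or is $\sB_n$ with $n\ge3$, then $[V_{a+b},V_b]=V_{a+2b}$ by (N1).

The Tits indices over local rings are the same as over fields \cite{PS2}. This leaves only $k=\F_2$ and the index $\sC_{n,2}^{(d)}$ with $d\ge2$. The fibre is then split. The absolute roots over $a+b$ have the form $e_i+f_j$ with $1\le i,j\le d$. Write such a root as $(f_j+f_l)+(e_i-f_l)$ with $l\ne j$. The corresponding commutator is a single root element with structure constant $\pm1$. Hence $\Lambda\supseteq V_{a+b}\oplus0$.
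\end{proof}

\subsection*{Charts}
Now let $R$ be arbitrary. The data above, with the identities of Lemma~\ref{identities} for basis vectors $w$, spread from $R_\m$ to some $R_s$ with $s\notin\m$. We call $s$, together with these data, a \emph{chart}. For an $R_s$-algebra $S$ and $\eta\in S$, let $E[\eta]$ be generated by the elements $X_c(\eta w)$ with $w\in V_c\otimes S$.

\begin{lem}\label{levels}
Given $n$, each of the following holds for all large $m$.
\begin{enumerate}
\item $E[\eta^m]\le[E[\eta^n],E[\eta^n]]$.
\item ${}^gE[\eta^m]\le E[\eta^n]$, for a given elementary $g\in G(S)$.
\item For $S=R_s[\eta,z_0,z]$ and a given $N$, every $X_c(\eta^mz^Nw)$ is a product of elements $X_a(\eta^nz^ew')$ with $e\le1$. Here $w$ and $w'$ do not involve $z$.
\end{enumerate}
\end{lem}
\begin{proof}
Expand in bases and apply Lemma~\ref{identities}, substituting multiples of high powers of $\eta$ for both variables. Induction on the class gives (1). It also shows that $X_c(\eta^mw)$ is a product of root elements of any prescribed level whose roots are not collinear with $c$. With the commutator formula this gives (2) for a root element $g$, hence for all $g$. For (3), use induction on the class and then on $N$: for $N\ge2$, put $z^{N-j}$ into the first variable and $z$ into the second.
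\end{proof}

Since $G$ is affine and finitely presented, we have the usual \emph{dilation principle}. An element of $G(R_s[\eta,\mathbf z])$ that is trivial at $\eta=0$ lifts to such an element over $R$ after a substitution $\eta\mapsto s^n\eta$. Two such lifts agree after a further substitution.

We may therefore multiply the basis vectors $v$ of all the $V_c$ by a power of $s$ so that $X_c(tv)$ lifts to some $y_v\in G(R[t])$ with $y_v(0)=1$, and so that
\begin{equation}\label{add}
y_v(t+t')=y_v(t)\,y_v(t')\prod_{v'}y_{v'}(r_{v'}tt'),\qquad r_{v'}\in R.
\end{equation}
Here $v'$ runs over the basis of $V_{2c}$, and the product is empty if $2c\notin\Phi$.

\begin{lem}\label{dilation}
Let $S$ be an $R$-algebra. Let $g\in G(S[t,z])$ be trivial at $t=0$ and elementary over $S_s[t,z]$. Then for some $n$ and $m$ the element $g(s^n\eta^mt,z)$ is a product of elements $y_v(\eta\mu)$, where each $\mu$ is a monomial in $\eta,t,z$ with a coefficient in $S$.
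\end{lem}
\begin{proof}
Over $S_s$ the element $g$ is a product of elements of $E[t]$ conjugated by elementary elements of $G(S_s[z])$. By Lemma~\ref{levels}(2), $g(\eta^mt,z)\in E[\eta]$ for large $m$. Expand the arguments into monomials and basis vectors, and apply the dilation principle.
\end{proof}

\subsection*{Generators}
Cover $\Spec R$ by finitely many charts $s_1,\dots,s_l$. For any chart $s$, the element $y_v$ is elementary over $R_{ss_i}[t]$ by (E1). Apply Lemma~\ref{dilation} over $R_{s_i}$, using the root subschemes of the chart $s_i$, which serve as their own lifts. It shows that $y_v(s^nt)$ is elementary over $R_{s_i}[t]$ for large $n$. After one more rescaling, all $y_v$ are thus elementary over every $R_\m[t]$. Let $\mathcal Y$ be the finite set of the elements $y_v$ of the charts $s_1,\dots,s_l$.

\begin{lem}\label{generators}
For every $R$-algebra $S$, the group $E(S)$ is generated by the elements $y(r)$ with $y\in\mathcal Y$ and $r\in S$. Consequently $E$ preserves surjections, finite products and directed unions.
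\end{lem}
\begin{proof}
The elements $y(r)$ lie in $E(S)$. Conversely, let $g\in G(S[t])$ be as in the definition of $E(S)$. By (E2), Lemma~\ref{dilation} applies to $g(z+t)g(z)^{-1}$ in every chart $s_i$, and we may use the same $n,m$ for all $i$. Fix $M\ge0$, choose $a_i$ with $\sum a_is_i^{n+mM}=1$, and let $b_i$ be the partial sums. Then $g(r)$ is the product of the elements $g(b_ir)g(b_{i-1}r)^{-1}$. Putting $\eta=s_i^M$, we get
\begin{equation}\label{patch}
g(r)=\prod y_v(s_i^Mr_0\,r^k),\qquad k\le\kappa,
\end{equation}
where $v$ belongs to the chart $s_i$. The coefficients $r_0$ do not depend on $r$, and $\kappa$ does not depend on $r$ or $M$.
\end{proof}

\begin{prop}\label{fg}
If $R$ is finitely generated, then so is $E(R)$.
\end{prop}
\begin{proof}
Fix generators of $R$, including $-1$. Let $H_d$ be generated by the elements $y(\mu)$, where $y\in\mathcal Y$ and $\mu$ is a monomial of degree at most $d$ in these generators. By \eqref{add}, $y(r)\in H_{2d+O(1)}$ whenever $r$ is a sum of such monomials. So $E(R)=\bigcup H_d$.

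Let $\kappa\ge1$ be valid in \eqref{patch} for all $g\in\mathcal Y$, and put $N=8\kappa$. By Lemma~\ref{levels}(3) and dilation, there is $M$ such that every $y_v(s_i^Mz_0z^N)$ is a product of elements $y_{v'}(f(z_0,z))$ with $\deg_zf\le2$. Use this $M$ in \eqref{patch}, with $r=\mu$ of degree $d$. Write $\mu^k=\nu_0\nu^N$, where $\deg\nu_0=O(1)$ and $\deg\nu\le d/8$. Then $y(\mu)$ is a product of elements $y_{v'}(f(r_0\nu_0,\nu))$, which lie in $H_{d/2+O(1)}$. Hence $H_d=H_{d-1}$ for large $d$.
\end{proof}

\begin{rem}\label{descent}
The scheme $G$ and finitely many local tori descend to a finitely generated subring of $R$. Suppose that $G$ has no fibre of a given type over $\F_2$. Then the same holds over all large finitely generated subrings $R_0$. Indeed, the homomorphisms $R_0\to\F_2$ that give such a fibre form an inverse system of finite sets with empty limit. Thus admissibility descends, and it clearly persists under base change.
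\end{rem}

\section{The case of fields}\label{fields}

\begin{prop}\label{BT}
Let $G_i$ be simple of rank at least $2$ over fields $K_i$, and not of type $\sB_2$ or $\sG_2$ over $\F_2$. Then the groups $E_i(K_i)$ are non-abelian and simple. Apart from ${}^2\sA_3(\F_2)\simeq\sB_2(\F_3)$, an isomorphism $E_1(K_1)\to E_2(K_2)$ is either standard or special over $\overline K_2$, and not both. Its inverse is of the same kind.
\end{prop}
\begin{proof}
Simplicity is \cite{Tits}. For infinite fields the alternative is \cite[Theorem 8.1]{BT}, including its uniqueness statement. For finite fields see \cite[Theorems 2.2.10 and 2.5.1]{GLS} and Lemma~\ref{unique} below. The last claim holds because a composite of a standard and a special homomorphism is special.
\end{proof}

Let $G$ be simple and quasi-split. Its highest root is defined over the base. We call the conjugates of this root under the relative Weyl group \emph{principal}. They restrict bijectively onto the long relative roots, and each principal root $\alpha$ has a root subgroup $x_\alpha\colon\mathbb G_a\to G$.

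\begin{lem}\label{unique}
Let $G$ be simple of rank at least $2$ over a finite field $k$. A standard homomorphism $\theta\colon E(k)\to G'(\overline k)$ is not special, and it determines the pair $(\ph,\Theta)$.
\end{lem}
\begin{proof}
We use two well-known facts about $G'$. A non-trivial long root element lies in a unique long root subgroup, and it is not conjugate to a short root element. The second fact gives the first claim.

Let $(\ph,\Theta)$ and $(\ph',\Theta')$ both give $\theta$. For principal $\alpha$, the maps $\Theta x_\alpha$ and $\Theta'x_\alpha$ parametrize the same subgroup and agree at $1$, so they coincide. Hence $\ph=\ph'$, and $\Theta^{-1}\Theta'$ fixes the principal root subgroups pointwise. It therefore centralizes the maximal split torus and acts linearly on each relative root space. It fixes the $k$-points of these spaces, so it fixes a pinning and is trivial.
\end{proof}

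\section{Normal subgroups and maximal ideals}\label{normal}

For $H\trianglelefteq E(R)$, let $I(H)$ be the set of all $f\in R$ such that $y(r+fr')\equiv y(r)\pmod H$ for all $y\in\mathcal Y$ and $r,r'\in R$. It is an ideal. Part (1) below adapts the simplicity argument of \cite{Tits}. Part (2) uses the double of a ring along an ideal, as in \cite{Step}.

\begin{prop}\label{sandwich}
Let $H\trianglelefteq E(R)$.
\begin{enumerate}
\item If $\m$ is maximal and $H\not\le C(\m)$, then $I(H)\not\subseteq\m$.
\item $[G(R,I(H)),E(R)]\le H$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The group $H$ maps onto the simple group $E(R/\m)$. A minimal parabolic subgroup $P$ over $R_\m$ is conjugate under $E(R_\m)$ to an opposite one \cite[Exp.~XXVI, 5.2 and 5.7]{SGA}. Being opposite is an open condition, so ${}^hP$ is opposite to $P$ for some $h\in H$. Take a chart $s\notin\m$ built on $P$ and ${}^hP$.

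Let $E_n$ be generated by the elements $y_v(s^nr)$ of this chart, $r\in R$. Let $E_n^+$ and $E_n^-$ be generated by those with positive and with negative roots. The dilation principle gives three facts:
\begin{itemize}
\item $E_n^+$ is nilpotent for large $n$;
\item for every $n$ we have ${}^{h^{-1}}E_m^-\le E_n^+$ for large $m$;
\item for every $n$ we have $E_m\le[E_n,E_n]$ for large $m$, by Lemma~\ref{levels}(1).
\end{itemize}
By the first two, some $E_n$ has nilpotent image in $E(R)/H$. By the third, some $E_m$ lies in $H$. Now Lemma~\ref{dilation}, applied to $y(z+t)y(z)^{-1}$, puts a power of $s$ into $I(H)$.

(2) Let $S=R\times_{R/I(H)}R$. If $(g,g')\in E(S)$, then $g\equiv g'\pmod H$, because this holds for the generators of Lemma~\ref{generators}. For $g\in G(R,I(H))$ and $e\in E(R)$, normality of $E(S)$ gives $([g,e],1)=[(g,1),(e,e)]\in E(S)$. So $[g,e]\in H$.
\end{proof}

\begin{cor}\label{maximal}
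Every proper normal subgroup of $E(R)$ lies in some $C(\m)$. The map $\m\mapsto C(\m)$ is a bijection onto the maximal normal subgroups, and $E(R)$ is perfect.
\end{cor}
\begin{proof}
If $H$ lies in no $C(\m)$, then $I(H)=R$, so $H$ contains all the generators. The rest follows because the groups $E(R/\m)$ are non-abelian and simple, and $E(R)\to E(R/\m)\times E(R/\m')$ is onto for $\m\neq\m'$.
\end{proof}

\begin{lem}\label{factor}
Let $R$ be finitely generated, let $G'$ be simple over a finite local ring $S$ with residue field $K$, and let $\theta\colon E(R)\to G'(S)$ be a homomorphism. Suppose that its reduction to $G'(K)$ has kernel $C(\m)$ and fixes no non-zero vector of $\Lie(G'_K)$. Then $\theta$ factors through $E(R/\m^j)$ for some $j$.
\end{lem}
\begin{proof}
Let $H=\ker\theta$. The group $C(\m)/H$ is nilpotent, and $C(\m)$ maps onto $E(R/\m')$ for $\m'\ne\m$. So $H\not\le C(\m')$, and no maximal ideal other than $\m$ contains $I(H)$. As $R$ is Noetherian and Jacobson, $\m^j\subseteq I(H)$ for some $j\ge1$. By Proposition~\ref{sandwich}(2), $\theta(C(\m^j))$ centralizes the image of $\theta$. It lies in the congruence subgroup of $G'(S)$, whose successive layers have no non-zero fixed vectors. Hence it is trivial.
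\end{proof}

\section{Infinitesimal deformations over finite rings}\label{finite}

The following \textbf{standing assumptions} hold in this section.

$\bullet$ $k=\F_q$ has characteristic $p$, and $K=\overline k$. The scheme $G$ is simple and quasi-split over $W(k)$, and $G_k$ is admissible. We put $\Gamma=E(k)$.

$\bullet$ $T$ is a maximal torus of a Borel subgroup. The subgroup $D\le\Gamma$ is the image of the $k$-points of the corresponding simply connected torus. Its order is prime to $p$.

$\bullet$ $\g=\Lie(G_K)=\tor\oplus\bigoplus Ke_\gamma$, and $h_\gamma\in\tor$ is the differential of $\gamma^\vee$. Since $G$ is adjoint, the simple roots form a basis of the dual space of $\tor$.

$\bullet$ For a relative root $b$, we write $V_b\subseteq\g$ for its root space, $U_b$ for its root subgroup, and $\uu_b=V_b\oplus V_{2b}$.

$\bullet$ $B$ is a finite local ring with maximal ideal $\m$ and residue field $k$, and $N=\ker(E(B)\to\Gamma)$.

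\smallskip
A derivation $\partial\colon B\to K$ gives a homomorphism $E(B)\to G(K[\varepsilon]/\varepsilon^2)$, and hence a cocycle $c_\partial\colon E(B)\to\g$. For principal $\alpha$ and $s\in\m$ we have $c_\partial(x_\alpha(s))=\partial(s)e_\alpha$.

\begin{prop}\label{cocycles}
Every cocycle $c\colon E(B)\to\g$ has the form $c(g)=c_\partial(g)+(g-1)v$ for a unique derivation $\partial$ and a unique $v\in\g$.
\end{prop}

By extension of scalars, the same then holds with any finite extension of $k$ in place of $K$. We constantly use the identity
\begin{equation}\label{commute}
(g-1)c(g')=(g'-1)c(g)\qquad\text{for commuting }g,g'.
\end{equation}

Let $\alpha$ be the highest root. Its coroot gives a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$, and $v_i$ denotes the component of $v$ in $\g_i$. We have $\g_{\pm2}=Ke_{\pm\alpha}$, and $\operatorname{ad}e_\alpha\colon\g_{-1}\to\g_1$ is bijective. Also $h_\alpha\ne0$, because $\g_1\neq0$. So for $t\in k^\times$
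\begin{equation}\label{fixed}
\g^{x_\alpha(t)}=\ker(\alpha|_\tor)\oplus\bigoplus_{(\gamma,\alpha)\ge0}Ke_\gamma,\qquad (x_\alpha(t)-1)\g=Kh_\alpha\oplus\g_1\oplus\g_2 .
\end{equation}
The same holds for every principal root.

Let $Q$ and $M$ be generated by the relative root subgroups of positive degree and of degree $0$, respectively. Both centralize $x_\alpha$. For $y\in Q$ we denote its image in $\g_1$ by $Y$. These images span $\g_1$, and $y$ acts as $1+\operatorname{ad}Y$ plus terms of higher degree.

Let $L$ be the Levi subgroup with Lie algebra $\g_0$, and let $\pi\colon\g_0\to\Lie(L^{\mathrm{ad}})$ be the natural map. Its kernel lies in $\tor$ and contains $h_\alpha$. Outside type $\sA$ only one simple root has degree $1$, so $\ker\pi=Kh_\alpha$. Inspection of the Dynkin diagrams shows the origin of our list: \emph{a group of rank at least $2$ over $\F_2$ is exceptional exactly when all $k$-simple factors of $L^{\mathrm{ad}}$, if any, are split of type $\sA_1$.}

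\subsection*{Fixed vectors}

\begin{lem}\label{invariants}
Let $H$ be any $k$-simple adjoint group. Its elementary subgroup fixes no non-zero vector of $\Lie(H_K)$, unless $H=\mathrm{PGL}_2$ and $k=\F_2$. In that case every non-zero fixed vector has a non-zero toral component.
\end{lem}
\begin{proof}
The group $H$ is a Weil restriction, so we may assume that it is absolutely simple. In type $\sA_1$, a vector $\lambda e_{-\alpha}+h+\mu e_\alpha$ is fixed by $x_\alpha(t)$ only if $t\lambda h_\alpha=0$ and $t^2\lambda+t\alpha(h)=0$. Together with the same condition for $-\alpha$, this gives the claim. In the other types \eqref{fixed} applies. No root is orthogonal to all principal roots, so a fixed vector $h$ lies in $\tor$. For a simple relative root $a$ and $u\in U_a(k)\setminus U_{2a}(k)$, the equality $uh=h$ gives $\gamma(h)=0$ for all simple roots $\gamma$ over $a$. Hence $h=0$.
\end{proof}

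\begin{lem}\label{top}
The vectors of $\g$ fixed by $Q(k)$ and $M(k)$ are the multiples of $e_\alpha$.
\end{lem}
\begin{proof}
Let $v$ be fixed. By \eqref{fixed} it lies in $\g_{\ge0}$, and so $[\g_1,v_0]=0$. A root $\gamma$ of degree $0$ is not orthogonal to all roots of degree $1$. If $\beta$ starts a non-trivial $\gamma$-string in degree $1$, then $[e_\gamma,e_\beta]\ne0$. It also follows that the roots of degree $1$ generate the root lattice. Thus $\g_0$ acts faithfully on $\g_1$, and $v_0=0$.

Now $[\g_1,v_1]=0$. So $v_1$ involves only roots $\beta$ with $[e_\beta,e_{\alpha-\beta}]=0$. Such roots exist only when $G$ is split and not simply laced, and they are short. In the doubly laced case $2\beta-\alpha$ is a long root of degree $0$, not orthogonal to $\beta$, so \eqref{fixed} excludes $\beta$. For $\sG_2$ we have $p=3$, and the central involution of $M(k)$ acts on $\g_1$ by $-1$. Hence $v_1=0$.
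\end{proof}

\begin{lem}\label{kernel}
Let $V$ be a $\Gamma$-module with $V^\Gamma=0$. An $E(B)$-equivariant homomorphism $f\colon N\to V$ that vanishes on $x_\alpha(\m)$ is zero.
\end{lem}
\begin{proof}
Let $\g'\subseteq\Lie(G_k)$ be the $k\Gamma$-submodule generated by $e_\alpha$. It contains $e_{-\alpha}$. For $y\in Q(k)$ we have $(x_\alpha(1)-1)(y-1)e_{-\alpha}\in\pm Y+ke_\alpha$. So $\g'$ contains the image of $x_\alpha(1)-1$, and the simple group $\Gamma$ acts trivially on $\Lie(G_k)/\g'$.

Suppose that $f$ vanishes on $C(\m^{i+1})$, where $i\ge1$. The group $C(\m^i)/C(\m^{i+1})$ embeds into $\Lie(G_k)\otimes\m^i/\m^{i+1}$, and $f$ kills $\g'\otimes\m^i/\m^{i+1}$. Hence $f(C(\m^i))\subseteq V^\Gamma=0$. Conclude by descending induction.
\end{proof}

\subsection*{The restriction to the congruence subgroup}

\begin{lem}\label{derivation}
For every cocycle $c\colon E(B)\to\g$ there is a derivation $\partial$ with $c|_N=c_\partial|_N$. If $q=2$, then moreover $c(x_\alpha(1))\in Kh_\alpha\oplus\g_1\oplus\g_2$.
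\end{lem}
\begin{proof}
The restriction $c|_N$ is an equivariant homomorphism. By Lemma~\ref{top}, $c(x_\alpha(s))=d(s)e_\alpha$ for $s\in\m$, and likewise for the other principal roots.

Choose a relative root $b$ that forms with $\alpha$ a base of a subsystem $\sA_2$ or $\sB_2$. Then $[x_\alpha(s),X_b(v)]$ is $X_{\alpha+b}(s[e_\alpha,v])$, possibly multiplied by an element of $x_{\alpha+2b}(\m)$. So the component of $c(X_{\alpha+b}(s[e_\alpha,v]))$ in $V_{\alpha+b}$ is $d(s)[e_\alpha,v]$. Comparing $(ts,v)$ with $(s,tv)$, we see that $d$ is $B$-linear. If $d(p)=0$, then $d$ extends to a derivation $\partial$, and Lemma~\ref{kernel} applies to $c-c_\partial$.

Put $x=x_\alpha(1)$ and $\xi=c(x)$. Then $(x-1)^{p-1}\xi=c(x^p)=d(p)e_\alpha$. The part of degree $-1$ of \eqref{commute}, for $x$ and $y\in Q$, reads $[Y,\xi_{-2}]=0$. Hence
\begin{equation}\label{bottom}
\xi_{-2}=0 .
\end{equation}
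For odd $p$ this gives $(x-1)^2\xi=0$, so $d(p)=0$.

Let $p=2$. For $t\in B^\times$ we have $(x_\alpha(t)-1)c(x_\alpha(t))=t\,d(2)e_\alpha$. So $c(x_\alpha(t))$ lies in $\g_{\ge0}$, and $\alpha$ takes the value $d(2)$ on its toral part. Now \eqref{commute} for $x$ and $x_\alpha(t)$ gives $t\,d(2)=d(2)$. This settles $q>2$.

Let $q=2$, and let $h$ be the toral part of $\xi$. By \eqref{commute} and \eqref{fixed}, $(m-1)\xi_0\in Kh_\alpha$ for $m\in M$. Thus $\pi(\xi_0)$ is fixed by $M(k)$. In type $\sC_n$, where $n\ge3$, Lemma~\ref{invariants} gives $\xi_0\in\ker\pi=Kh_\alpha$, and both claims follow. Assume from now on that the type is not $\sC_n$.

For $y\in Q$, identity \eqref{commute} gives $c(y)_{-2}=0$ and $[e_\alpha,c(y)_{-1}]=[Y,\xi_0]$. So $c(y)_{-1}=\rho(Y)$ for a $K$-linear map $\rho\colon\g_1\to\g_{-1}$. For $y,y'\in Q(B)$ write $yy'=x_\alpha(s)y'y$. Apply $c$ and take the part of degree $0$:
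$$[Y,\rho(Y')]-[Y',\rho(Y)]=\omega(Y,Y')\,\xi_0,\qquad\text{where }[Y,Y']=\omega(Y,Y')e_\alpha .$$
Both sides are bilinear, so this holds for all $Y,Y'\in\g_1$. Take $Y=e_\beta$ and $Y'=e_{\alpha-\beta}$, where $\beta$ is any long root of degree $1$. Then $h\in Kh_\beta+Kh_\alpha$. Since $\alpha(h)=d(2)$, we get
$$h\in d(2)h_\beta+Kh_\alpha .$$

As $G_k$ is not exceptional, some factor of $L^{\mathrm{ad}}$ is not split of type $\sA_1$. By Lemma~\ref{invariants}, its roots vanish on $h$. Choose adjacent simple roots $\gamma$ in this factor and $\beta$ of degree $1$. Outside type $\sC$ the root $\beta$ is long, so $\gamma(h_\beta)=-1$. Hence $d(2)=0$ and $h\in Kh_\alpha$. Now $\pi(\xi_0)$ is a fixed vector without toral part. It vanishes by Lemma~\ref{invariants}, and so $\xi_0=h$.
\end{proof}

\subsection*{The finite simple quotient}

\begin{lem}\label{H1}
$H^1(\Gamma,\g)=0$.
\end{lem}
\begin{proof}
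Let $c\colon\Gamma\to\g$ be a cocycle. We may change it by coboundaries at any moment.

\smallskip
\emph{Step 1: $c$ is a coboundary on $x_\alpha(k)$.} For $q=2$ this follows from Lemma~\ref{derivation} and \eqref{fixed}. Let $q>2$. Arrange $c(D)=0$ and put $\xi(t)=c(x_\alpha(t))$. Conjugation by $\alpha^\vee(s)$ gives $\xi_i(s^2t)=s^i\xi_i(t)$. As in \eqref{bottom}, $\xi_{-2}=0$. For odd $p$, taking $s=-1$ gives $\xi_{\pm1}=0$. For $p=2$, the vector $\xi(t)$ is fixed by $x_\alpha(t)$, so $\xi_{-1}=0$. In both cases $\xi_0$ and $\xi_1$ are additive.

Let $q=3$. As above, $\pi(\xi_0(1))$ is fixed by $M(k)$, so $\xi_0(1)\in\ker\pi$. Outside type $\sA$ this means $\xi_0(1)\in Kh_\alpha$. In type $\sA$ some element of $D$ inverts $x_\alpha(1)$, so $\xi_0(1)=0$. Now apply \eqref{fixed}.

Let $q>3$. Taking $s^2\ne1$ gives $\xi_0=0$. If $p=2$, then $\xi_1(t)=\sqrt t\,v$ for some $v\in\g_1$. For $g$ in $Q(k)$ or $M(k)$, identity \eqref{commute} reads $\sqrt t\,(g-1)v=(x_\alpha(t)-1)c(g)$. Its part of degree $0$ gives $c(g)_{-2}=0$, so the right side is linear in $t$. Hence $(g-1)v=0$, and $v=0$ by Lemma~\ref{top}. Finally, $\xi_2$ is additive and every element of $k$ is a sum of squares. So $\xi(t)=t\xi_2(1)$, which is the coboundary of an element of $\tor$.

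\smallskip
\emph{Step 2: all principal roots at once.} In this step $\alpha$ and $\beta$ are arbitrary principal roots, and $x_\alpha=x_\alpha(1)$. Let $\Gamma$ act on $\g$ affinely by $v\mapsto gv+c(g)$. The group $x_\alpha(k)$ is a Sylow subgroup of $\Gamma_\alpha=\langle x_{\pm\alpha}(k)\rangle$, so by Step~1 the group $\Gamma_\alpha$ has a fixed point $v^\alpha$. By \eqref{fixed}, its coordinate $\lambda(\alpha,\gamma)$ at a root $\gamma\not\perp\alpha$ is uniquely determined, and its other root coordinates are arbitrary.

We claim that $\lambda(\alpha,\gamma)=\lambda(\beta,\gamma)$ whenever both are defined. Change signs so that $(\gamma,\alpha)<0$ and $(\gamma,\beta)<0$, and assume $\alpha\ne\beta$. If $\alpha\perp\beta$ or $\gamma=-\alpha$, then $x_\alpha$ and $x_\beta$ commute. So \eqref{commute} gives $(x_\alpha-1)(x_\beta-1)(v^\alpha-v^\beta)=0$ for the linear action. The component of this vector of weight $\gamma+\alpha+\beta$ is $\pm(\lambda(\alpha,\gamma)-\lambda(\beta,\gamma))$. This proves the claim when $\alpha\perp\beta$, and also when $\gamma$ is principal.

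In the remaining case $\delta=\alpha-\beta$ is principal, and $e_\gamma,e_{\gamma+\beta},e_{\gamma+\alpha}$ span a direct summand of $\g$ under $\langle\Gamma_\beta,\Gamma_\delta\rangle$. Pass to the corresponding three-dimensional affine quotient. The fixed points of $x_\beta$ and of $x_\delta$ form two planes, given by the coordinates at $\gamma$ and at $\gamma+\beta$. A common point of these planes is fixed by $[x_\delta,x_\beta]=x_\alpha^{\pm1}$. The claim follows.

Move the origin to a point with these root coordinates. Then every $\Gamma_\alpha$ has a fixed point in $\tor$, so $c(x_\alpha(k))\subseteq Ke_\alpha$. The affine subspace $\tor$ is the intersection of the sets $\{\text{fixed points of }\Gamma_\alpha\}+\tor$. It is therefore stable under the normalizer $\mathcal N$ of $T$ in $\Gamma$. Thus $c(\mathcal N)\subseteq\tor$, and $c(D)=0$.

\smallskip
\emph{Step 3: $c(U_b(k))\subseteq\uu_b$ for every relative root $b$.} Let $b$ be not long, and let $u\in U_b(k)$. By \eqref{commute} and Step~2, the vector $c(u)$ is fixed by $x_\alpha$ for all principal $\alpha$ with $(\alpha,b)\ge0$. By \eqref{fixed} it lies in $\tor\oplus\uu_b$, with one exception. If $\Phi$ is $\sC_n$ or $\sBC_n$ ($n\geq 2$) and $b=e_1+e_2$, there may also be components in $V_{e_i}$ and $V_{2e_i}$, $i=1,2$.

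The components outside $\uu_b$ are $D$-equivariant homomorphisms on $U_b(k)/U_{2b}(k)$. This group is a finite field, on which $D$ acts by scalars. So a component vanishes if some element of $D$ acts trivially on its target and non-trivially on this field.

Suppose that $q>2$ or that $G$ is not split. Then $D$ acts non-trivially on the field, which disposes of $\tor$. For $V_{e_1}$ and $V_{2e_1}$ use $(2e_2)^\vee(s)$ if $q>2$. If $q=2$, then $D$ acts trivially on $V_{2e_1}$. For $V_{e_1}$ in $\mathrm{SU}_{2n+1}(2)$ use the diagonal matrix with a primitive cube root of unity in the first, middle and last places and $1$ elsewhere. The case $i=2$ is symmetric.

It remains to treat split groups over $\F_2$. In type $\sB_n$, the toral part of $c(u)$ is killed by all long roots. It is also killed by $b$, because $(u-1)c(u)=c(u^2)=0$. So it vanishes. In types $\sC_n$ ($n\ge3$) and $\sF_4$ we have $x_b=[x_{b_1},x_{b_2}]$, with $b_1,b_2$ in a short subsystem $\sA_2$. In type $\sC_n$ take $b_1=e_1-e_3$ and $b_2=e_2+e_3$. Apply $c$ to $x_{b_1}x_{b_2}=x_bx_{b_2}x_{b_1}$ and compare the components of weight $e_1+e_3$. Only the coefficient of $c(x_{b_2})$ at $2e_3$ contributes, so it is zero. By symmetry all the long components vanish. In both types the toral part of $c$ is now a homomorphism on $\langle x_{b_1},x_{b_2}\rangle$, so it vanishes on $x_b$.

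\smallskip
\emph{Step 4: conclusion.} If $b$ is not ultrashort, then $c|_{U_b(k)}$ is additive and equivariant under the torus of the corresponding $\mathrm{SL}_2$. As in Step~1, it is the coboundary of an element of $\tor$.

If $b$ is ultrashort, then $D$ acts on $U_b(k)/U_{2b}(k)=\F_{q^2}$ through all of $\F_{q^2}^\times$, and on $V_{2b}$ through the norm. (In $\mathrm{SU}_{2n+1}$ take the diagonal entries $t_1=s$, $t_2=s^{-1}$.) So, after subtracting the coboundary of an element of $\tor$, we are left with an equivariant homomorphism $U_b(k)\to V_{2b}$. It kills the commutator subgroup $U_{2b}(k)$ and is invariant under scalars of norm $1$. Hence it is zero.

For a simple relative root $a$, the coboundary of $h\in\tor$ on $U_a$ depends only on the values on $h$ of the simple roots over $a$. So a single $h$ serves for all $a$, and we may assume that $c(U_a(k))=0$ for all simple $a$. For $1\ne u'\in U_{-a}(k)$ there are $u,u''\in U_a(k)$ with $uu'u''\in\mathcal N$. Then $c(u')=u^{-1}c(uu'u'')\in(\tor\oplus\uu_a)\cap\uu_{-a}=0$. The groups $U_{\pm a}(k)$ generate $\Gamma$, so $c=0$.
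\end{proof}

\begin{proof}[Proof of Proposition~\ref{cocycles}]
Existence follows from Lemmas~\ref{derivation} and~\ref{H1}. The restriction to $x_\alpha(\m)$ determines $\partial$, and then Lemma~\ref{invariants} determines $v$.
\end{proof}

\section{The scheme of standard pairs and the proof of Theorem~\ref{rigid}}\label{scheme}

Let $G$, $G'$ and $\theta$ be as in Theorem~\ref{rigid}, but without the assumption at maximal ideals. Assume for the moment that $R$ and $R'$ are finitely generated. For an $R'$-algebra $S$ put
$$\Std(S)=\{(\ph,\Theta)\mid \ph\colon R\to S,\ \ \Theta\colon{}^\ph G\xrightarrow{\sim}G'_S,\ \ \Theta\circ\ph_*=\theta_S\}.$$
This is a closed subscheme of the scheme of isomorphisms from $G$ to $G'$ over $R\otimes_\Z R'$. So it is affine of finite type over $R'$.

\begin{lem}\label{open}
The morphism $\Std\to\Spec R'$ is an open immersion.
\end{lem}
\begin{proof}
We first show that it is \'etale. It suffices to do so at closed points, whose residue fields are finite. By \cite[17.14.2]{EGA} we must prove the following. If $S$ is a finite local $R'$-algebra with a minimal proper non-zero ideal $I$, then every $(\overline\ph,\overline\Theta)\in\Std(S/I)$ has a unique lift to $\Std(S)$.

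By Lemmas~\ref{factor} and~\ref{invariants}, $\theta_S$ factors through $E(A)$ for a finite local quotient $A=R/\m^j$. Take $j$ so large that $\overline\ph$ and all its lifts factor through $A$. Let $k$ be the residue field of $A$, and identify $G_A$ with a base change of a quasi-split group over $W(k)$. Put $B=A\times_{S/I}S$. This is a finite local ring with residue field $k$, with projections $\sigma\colon B\to A$ (which is onto) and $\psi\colon B\to S$.

Lift $\overline\Theta$ to an isomorphism $\Theta$ over $S$. The homomorphisms $\theta_S\circ\sigma_*$ and $\Theta\circ\psi_*$ on $E(B)$ agree modulo $I$, so they differ by a cocycle with values in $\Lie(G)\otimes I$. By Proposition~\ref{cocycles}, there is exactly one way to make them equal by adding a derivation $B\to I$ to $\psi$ and conjugating $\Theta$ by an element of $G'(S,I)$. After this change, evaluation at $x_\alpha(b)$ with $b\in\ker\sigma$ shows that $\psi$ factors through $A$. This gives the lift, and it also shows that the lift is unique.

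Over an algebraic closure of a finite field, $\Std$ has at most one point. Indeed, $\theta$ determines $\ker\ph$ by Corollary~\ref{maximal}, and then Lemma~\ref{unique} applies. So the diagonal is an open subscheme of $\Std\times_{R'}\Std$ containing all closed points. Thus our morphism is an \'etale monomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Let $R_0\subseteq R$ be a finitely generated subring over which $G$ is defined and admissible (Remark~\ref{descent}). By Proposition~\ref{fg}, $\theta(E(R_0))\le G'(R'_0)$ for a finitely generated subring $R'_0\subseteq R'$. The preimage in $\Spec R'$ of the open subscheme $\Std\subseteq\Spec R'_0$ contains all closed points, so it is everything. Hence $\theta|_{E(R_0)}$ is given by a unique pair over $R'$. By uniqueness, these pairs are compatible as $R_0$ grows. Finally, $E(R)$ is the union of the groups $E(R_0)$.
\end{proof}

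\begin{cor}\label{centralizer}
If $G$ is admissible, then the centralizer of $E(R)$ in $G(R)$ is trivial.
\end{cor}
\begin{proof}
Apply the uniqueness in Theorem~\ref{rigid} to the inclusion $E(R)\to G(R)$.
\end{proof}

\section{Deformations of very special isogenies}\label{special}

In this section $\tPhi$ is not simply laced, and $p$ is as in Section~\ref{notation}. We assume that $G$ is admissible and, in type $\sC_3$, that the base has no residue field $\F_2$. Then the duals of the fibres of characteristic $p$ are not exceptional either.

\subsection*{Finite rings}
Keep the notation of Section~\ref{finite}, with $k$ of characteristic $p$. The group $G$ is now split, and objects attached to $G^*$ carry a star. The isogeny $\tau$ identifies $\Gamma$ with $\Gamma^*$, so $E(B)$ acts on $\g^*=\Lie(G^*_K)$. Let $\mathfrak s\subseteq\g^*$ be spanned by the short root vectors. It is a direct summand under $D$ and the long root subgroups of $G^*$, hence under the short root subgroups of $G$. The map $d\tau\colon\g^*\to\g$ kills $\mathfrak s$ and sends long root vectors to non-zero short ones.

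\begin{lem}\label{dualhom}
If $f\colon N\to\g^*$ is an equivariant homomorphism, then $f(x_\alpha(\m))\subseteq Ke_{\alpha^*}$ and $d\tau\circ f=0$.
\end{lem}
\begin{proof}
Let $v\in f(x_\alpha(\m))$. It is fixed by $x_{\gamma^*}(k)$ whenever $(\gamma,\alpha)\ge0$. By Lemma~\ref{top}, $d\tau(v)\in Ke_\alpha$. But $e_\alpha$ is not in the image of $d\tau$, so $d\tau(v)=0$. Lemma~\ref{kernel} now gives $d\tau\circ f=0$.

Thus $v\in\tor^*\oplus\mathfrak s$. Applying \eqref{fixed} to the long roots $\gamma^*$, as in Step~3 above, we get $v\in h+Ke_{\alpha^*}$ with $h\in\tor^*$. The component of $(x_{\gamma^*}(1)-1)v$ of weight $\gamma^*$ is $-\gamma^*(h)e_{\gamma^*}$. So all roots vanish on $h$, and $h=0$.
\end{proof}

\begin{lem}\label{dualcocycle}
If $B=W(k)/p^n$, then every cocycle $c\colon E(B)\to\g^*$ vanishes on $N$.
\end{lem}
\begin{proof}
Write $c(x_\alpha(s))=d(s)e_{\alpha^*}$ for $s\in pB$. By Lemma~\ref{kernel} it suffices to prove that $d=0$. Each $x_\alpha(pt)$ is a commutator of two short root elements. Let $c'$ be the component of $c$ in $\mathfrak s$. It is a cocycle on the group generated by the short root elements.

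\emph{The case $q>2$.} Lift $D$ to $E(B)$ by Teichm\"uller representatives, and arrange $c(D)=0$. It suffices to show that, for $b$ short and $\beta$ long, $c(x_b(t))$ has no component at $e_{\beta^*}$. Let $p=2$, and consider the cocharacter $2\beta^\vee-\pair{b}{\beta}b^\vee$. It centralizes $x_b$, and its pairing with $\beta$ is $2$ or $4$. So its $k$-points move $e_{\beta^*}$, as required. Let $p=3$. If $\beta\not\perp b$, use $b^\vee(-1)$ in the same way. If $\beta\perp b$, then $x_{\pm\beta}$ commute with $x_b$. Grade $\g^*$ by the long root $b^*$. By \eqref{commute} and \eqref{fixed}, $\pi(c(x_b(t))_0)$ is fixed by $x_{\pm\beta}(k)$. It vanishes by Lemma~\ref{invariants}.

\emph{The case $q=2$, $\tPhi=\sB_n$, $n\ge4$.} Let $\alpha=e_1+e_2$, $\beta=e_2-e_3$ and $x=x_\alpha(1)$, and let $h$ be the toral part of $c(x)$. Project $c$ onto the Levi subalgebra of $\g^*$ with simple roots $\beta^*$ and $(\alpha-\beta)^*$. Modulo the image of $\mathfrak{sl}_3$, this projection is a homomorphism on the corresponding subgroup $E(\sA_2,B)$, in which $x$ is a commutator. So $h\in Kh_{\alpha^*}+Kh_{\beta^*}$. Next project $(x-1)c(x)=d(2)e_{\alpha^*}$ onto $Ke_{-\alpha^*}\oplus\tor^*\oplus Ke_{\alpha^*}$. Since $h_{\alpha^*}\ne0$, we get $\alpha^*(h)=d(2)$. Hence $h\in d(2)h_{\beta^*}+Kh_{\alpha^*}$.

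The subgroup of type $\sB_2$ on $e_3,e_4$ commutes with $x$. The projection of $(x-1)\g^*$ onto the corresponding Levi subalgebra of $\g^*$ lies in $Kh_{\alpha^*}$. By \eqref{commute} and Lemma~\ref{invariants}, the root $(e_3-e_4)^*$ vanishes on $h$. Its value on $h_{\beta^*}$ is $-1$, so $d(2)=0$.

\emph{The case $q=2$, $\tPhi=\sC_n$ ($n\ge4$) or $\sF_4$.} Choose coordinates in which the long roots of $G^*$ are $e_i-e_j$ for $i\ne\pm j$, where $e_{-i}=-e_i$, and in which $\alpha^*=e_1$. Let $x_{ij}=x_{-j,-i}\in E(B)$ be the corresponding short root elements with parameter $1$. Replace $c'$ by its component in the summand spanned by the root vectors $v_i$ of the roots $e_i$. On this summand $x_{ij}-1$ sends $v_j$ to $v_i$ and $v_{-i}$ to $v_{-j}$.

Below, different letters denote indices with different absolute values. The element $x_{ij}$ commutes with $x_{lj}$. So by \eqref{commute} $c'(x_{ij})$ has no component at $v_j$, and symmetrically none at $v_{-i}$. The relation $x_{ij}^{\pm1}=[x_{il},x_{lj}]$ shows that it has none at $v_m$; here we need four indices. Thus $c'(x_{ij})=\lambda_{ij}v_i+\lambda_{-j,-i}v_{-j}$. The same relation gives $\lambda_{ij}=\lambda_{lj}$, as at the end of Step~2. So $\lambda_{ij}$ depends only on $j$, and $c'$ is a coboundary on the group generated by the $x_{ij}$. This group contains $x_\alpha(2)$, so $d(2)=0$.
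\end{proof}

\begin{prop}\label{finitespecial}
Let $A$ and $S$ be finite local rings with residue fields $k\subseteq k'$. Let $\theta\colon E(A)\to G^*(S)$ lift the map $E(A)\to G^*(k')$ given by $\tau$. Then
\begin{enumerate}
\item $pS=0$;
\item if $pA=0$, then $\theta$ kills $E(A)\cap\ker\tau$.
\end{enumerate}
\end{prop}
\begin{proof}
Use induction on the length of $S$. The case of a field is trivial. Otherwise let $I$ be a minimal non-zero ideal.

(1) Pull $\theta$ back to $E(B)$, where $B=W(k)/p^n$ with $n$ large, and let $\psi\colon B\to S$ be the canonical map. We prove in addition that $\theta$ factors through $\Gamma$. This holds modulo $I$. So, by Theorem~\ref{rigid} for $G^*_k$, after a conjugation $\theta$ is congruent modulo $I$ to the map induced by $\tau$ and $k\to S/I$. Therefore $\theta$ and $\psi_*\colon E^*(B)\to G^*(S)$ differ by a cocycle
$$c\colon E(B)\times_\Gamma E^*(B)\to\g^* .$$
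By Lemma~\ref{dualhom}, $d\tau\circ c$ vanishes on $N\times1$, so it is a cocycle $E^*(B)\to\g$. By Lemma~\ref{dualcocycle} for $G^*$, it vanishes on $1\times N^*$. Evaluation at a long root element with parameter $p$ gives $\psi(p)=0$. Now $c$ vanishes on $1\times N^*$, so it is a cocycle on $E(B)$. By Lemma~\ref{dualcocycle} it vanishes on $N$.

(2) By induction, $\theta$ restricts to an equivariant homomorphism $f\colon E(A)\cap\ker\tau\to\g^*$. Let $b$ be short and $r^p=0$. As $pA=0$, the element $x_b(r)$ commutes with $x_\gamma$ whenever $(\gamma,b)\ge0$. So $f(x_b(r))=\lambda e_{b^*}$ by Lemma~\ref{top} for $G^*$.

Choose a long root $\beta$ with $(\beta,b)<0$. Then $[x_\beta(1),x_b(r)]$ is a product of short root elements whose parameters have zero $p$-th power. So $\lambda(x_{\beta^*}(1)-1)e_{b^*}$ is a combination of long root vectors. Its coefficient at the short root $b^*+\beta^*$ is $\pm\lambda$. Hence $\lambda=0$.

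By the decomposition of the big cell, $E(A)\cap\ker\tau$ is generated by such elements $x_b(r)$ and by its elements $t\in T(A)$. Every commutator $[t,x_\gamma(r')]$ is trivial or again of the form $x_b(r)$. So $f(t)$ is fixed by $\Gamma$, and it vanishes.
\end{proof}

\subsection*{Arbitrary rings}
Let $\theta\colon E(R)\to G'(R')$ be a homomorphism. For finitely generated $R$ and $R'$, define the scheme $\Spc$ like $\Std$, with very special isogenies in place of isomorphisms. It is of finite type over $R'/pR'$.

\begin{lem}\label{localspecial}
Let $\theta$ be special at a maximal ideal $\n$. Then $p=0$ in $R'_\n$. If $pR=0$ and $g\in E(R)\cap\ker\tau$, then $\theta(g)$ is trivial over $R'_\n$.
\end{lem}
\begin{proof}
By Remark~\ref{descent} and Proposition~\ref{fg}, we may assume that $R$ and $R'$ are finitely generated, with $\n$ now a prime in the image of $\Spc$. The primes at which the conclusions hold form an open set. It contains the image of every closed point of $\Spc$. To see this, apply Lemma~\ref{factor} and Proposition~\ref{finitespecial} to the finite local quotients of $R'$ at that image, after an unramified extension, and then use Krull's intersection theorem. As $\Spc$ is Jacobson, the open set contains its whole image.
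\end{proof}

\begin{lem}\label{reduced}
Let $R'$ be a reduced $\F_p$-algebra. If $\theta$ is special at every maximal ideal, then $\theta$ is special, and the corresponding pair is unique.
\end{lem}
\begin{proof}
If $\theta=\Xi\circ\tau\circ f_*$ with $\Xi$ an isomorphism, then $\tau\circ\theta$ is standard, with the pair $(f^p,\Xi^*)$. So $\tau\circ\theta$ is standard at all maximal ideals, and by Theorem~\ref{rigid} it is given by a pair $(\ph,\Theta)$. As in the proof of that theorem, we may assume that $R$ and $R'$ are finitely generated, with $(\ph,\Theta)$ defined over $R'$. It suffices to show that $\Spc\to\Spec R'$ is an isomorphism.

The scheme of pairs $(f,\Xi)$ with $(f^p,\Xi^*)=(\ph,\Theta)$ is finite over $R'$. It has exactly one point over each algebraically closed field, since the Frobenius of $R/pR$ and $\tau$ are finite and bijective on geometric points. It contains $\Spc$ as a closed subscheme. The two schemes have the same geometric points, because $\tau$ is injective on points over fields.

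Moreover, $\Spc$ is unramified over $R'$. A vertical tangent vector at a closed point is a pair $(\partial,v)$ with $d\tau(c_\partial(g))+(g-1)v=0$ for all $g$. Taking $g=x_\alpha(s)$ with $s$ in the maximal ideal gives $\partial=0$, and then $v=0$ by Lemma~\ref{invariants}. So $\Spc\to\Spec R'$ is finite, unramified and universally bijective. It is thus a surjective closed immersion into a reduced scheme.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{finale}

By Corollary~\ref{maximal}, $\theta$ matches the maximal ideals of $R_1$ with those of $R_2$, and it induces isomorphisms of the elementary groups over the residue fields. By Proposition~\ref{BT}, each of these is standard or special. We call the maximal ideals standard or special accordingly.

\emph{Suppose that all maximal ideals are standard.} By Theorem~\ref{rigid}, both $\theta$ and $\theta^{-1}$ are standard. Uniqueness, applied to their composites, shows that the two ring homomorphisms are mutually inverse.

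From now on let some maximal ideal be special, so that the root systems are dual to each other. If one of them is $\sC_3$, then the other is $\sB_3$, and all maximal ideals are special. In that case neither ring has a residue field $\F_2$. So Section~\ref{special} applies to $\theta$ and to $\theta^{-1}$.

\emph{Separation of the two kinds.} Choose finitely generated subrings $R\subseteq R_1$ and $S\subseteq R_2$ such that $G_1$ is admissible over $R$ and $\theta(E_1(R))\le G_2(S)$. Let $\Omega'\subseteq\Spec S$ be the set where $\theta|_{E_1(R)}$ is standard. Inside the largest open subscheme on which $p=0$, let $\Omega''$ be the set where $\tau\circ\theta|_{E_1(R)}$ is standard. Both sets are open by Lemma~\ref{open}. By Lemma~\ref{unique} they have no common closed point, so they are disjoint.

The standard maximal ideals of $R_2$ lie over $\Omega'$. The special ones lie over $\Omega''$, by the proof of Lemma~\ref{localspecial}. Hence $R_2=R_2'\times R_2''$, where the first factor carries the standard maximal ideals, the second carries the special ones, and $pR_2''=0$. Likewise $R_1=R_1'\times R_1''$.

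The projection of $\theta(E_1(R_1'))$ to $E_2(R_2')$ is a normal subgroup contained in no $C(\n)$, so it is the whole group. The projection of $\theta(E_1(R_1''))$ to $E_2(R_2')$ is therefore central. It is also perfect, hence trivial. The same argument applies to the other factor. So $\theta$ is a product of two isomorphisms, and one case remains.

\emph{Suppose that all maximal ideals are special.} Then $pR_1=0$ and $pR_2=0$. By Lemma~\ref{localspecial}, the injective map $\theta$ kills $E_1(R_1)\cap\ker\tau$. So the normal subgroup $(\ker\tau)(R_1)$ commutes with $E_1(R_1)$, and it is trivial by Corollary~\ref{centralizer}. If $\varepsilon\in R_1$ and $\varepsilon^2=0$, this subgroup contains $\ker(d\tau)\otimes\varepsilon R_1$. Hence $R_1$ is reduced, and by symmetry so is $R_2$.

By Lemma~\ref{reduced}, $\theta$ and $\theta^{-1}$ are special. Let $f$ and $f'$ be their ring homomorphisms. The composite $\theta^{-1}\theta$ is standard, with ring homomorphism $r\mapsto f'(f(r))^p$. By uniqueness this map is the identity. So the reduced ring $R_1$ is perfect, and $f'f$ is bijective. By symmetry $ff'$ is bijective too, and $f$ is an isomorphism.

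The decomposition of the rings is determined by $\theta$. So the uniqueness of the pair follows from Theorem~\ref{rigid} and Lemma~\ref{reduced}.

For the converse, note that $\tau$ maps unipotent radicals into unipotent radicals, hence elementary groups into elementary groups. Over a perfect ring $\tau\circ\tau$ is bijective on them, both for $G$ and for $G^*$. So $\tau$ is bijective on them as well. \qed

\section{Passing to bigger subgroups}\label{bigger}

The argument here is that of \cite[Section 14]{Gv}, with our Corollaries~\ref{maximal} and~\ref{centralizer} as input.

\begin{cor}
Let $G_1$ and $G_2$ be admissible, and let $E_i(R_i)\le H_i\le G_i(R_i)$. Every isomorphism $\theta\colon H_1\to H_2$ is the restriction of $\Theta\circ\ph_*$ for a pair as in Theorem~\ref{main}.
\end{cor}
\begin{proof}
Let $E(R)\le H\le G(R)$. Consider the normal subgroups $F$ of $H$ that are perfect, have trivial centralizer in $H$, and are normal closures of finite sets. The group $E(R)$ is one of them: by Corollary~\ref{maximal}, it is the normal closure of the elements $y(1)$, $y\in\mathcal Y$.

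We claim that it is the smallest one. Given $F$, the least ideal $I$ with $F\le G(R,I)$ is finitely generated, and $I=I^2$ because $F$ is perfect. So $I=eR$ for an idempotent $e$. Since $F$ centralizes $E((1-e)R)$, we have $e=1$. By Corollary~\ref{centralizer} for the fibres, $[F,E(R)]$ lies in no $C(\m)$. Hence $F\ge E(R)$.

Thus $\theta(E_1(R_1))=E_2(R_2)$, and Theorem~\ref{main} gives a pair $(\ph,\Theta)$. For $h\in H_1$, the elements $\theta(h)$ and $\Theta(\ph_*(h))$ act in the same way on $E_2(R_2)$. By Corollary~\ref{centralizer} they are equal.
\end{proof}

\section{The seven exceptional fibres}\label{sharp}

We first show that the assumption on the fibres cannot be weakened by shortening the list.

\begin{prop}\label{counter}
Let $G$ be a simple group scheme over $\Z/32$ with an exceptional fibre. Then $E(\Z/32)$ has a non-standard automorphism.
\end{prop}
\begin{proof}
In each of the seven cases, reduction modulo $2$ has a section $\sigma\colon E(\F_2)\to G(\Z/4)$. This comes from classical isomorphisms \cite{ATLAS}.

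$\bullet$ For $\sA_2$, use Klein's three-dimensional representation of $\mathrm{SL}_3(\F_2)$. It is defined over $\Z_2$, which contains $\sqrt{-7}$.

$\bullet$ For $\sB_2$, let $S_6$ act on the root lattice $\sA_5$, twisted by the sign.

$\bullet$ For ${}^2\sA_3$, $\sB_3$ and $\sD_4$, let the commutator subgroups of the Weyl groups act on the root lattices $\sE_6$, $\sE_7$ and $\sE_8$. In the last case divide by $\pm1$.

$\bullet$ For $\sA_3$, let $\Lambda$ be the root lattice $\sA_7$ and let $v=(1,\dots,1,-7)$. The form $\frac12\sum x_i^2$ induces a non-degenerate quadratic form on the free $\Z/4$-module $\Lambda/(4\Lambda+\Z v)$ of rank $6$. The alternating group $A_8\simeq\Omega_6^+(2)$ acts on it.

$\bullet$ For $\sG_2$, use the automorphism group of the integral octonions \cite{Gross}.

Write $g=(1+2c(g))\,\sigma(\overline g)$ for $g\in E(\Z/4)$. Then $c$ is a cocycle with values in $\Lie(G_{\F_2})$, and $c(x_\alpha(2))=e_\alpha$ for the highest root $\alpha$.

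Every element of the torus $T$ that is trivial modulo $16$ is a twelfth power in $T(\Z/32)$. So it comes from the simply connected torus, and therefore $G(\Z/32,16)\le E(\Z/32)$. Hence
$$\theta(g)=\bigl(1+16\,c(g\bmod4)\bigr)\,g$$
is an endomorphism of $E(\Z/32)$. It is the identity modulo $16$ and on $G(\Z/32,16)$, so it is an automorphism. It sends $x_\alpha(2)$ to $x_\alpha(18)$.

Suppose that $\theta=\Theta\circ\ph_*$. Then $\ph$ is the identity, and $\Theta$ is trivial modulo $2$ by Lemma~\ref{unique}. By Lemma~\ref{invariants}, it is a conjugation by an element of $G(\Z/32,16)$. Such an element commutes with $x_\alpha(2)$, which is a contradiction.
\end{proof}

\begin{rem}
In types $\sA_3$ and $\sD_4$ the group $E(\F_2)$ is perfect, so $\sigma$ takes values in $E(\Z/4)$. Then $E(\Z/4)$ and $E(\F_2[\varepsilon]/\varepsilon^2)$ are the same semidirect product, and the group does not even determine the ring. These two types, over rings with a residue field $\F_2$, must therefore be excepted from the statements about adjoint elementary groups in \cite{Bun1}.
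\end{rem}

Under the hypotheses of \cite[Theorem 3.1]{Gv}, Corollary~\ref{maximal} and Proposition~\ref{BT} show that both group schemes are admissible when their root systems agree. So item (2) of that theorem is contained in Theorem~\ref{main}. Item (1) determines the residue fields in the remaining case. Our methods show that the local rings are these fields.

\begin{prop}
Let $G_1$ and $G_2$ be simple of local rank at least $2$, with root systems $\sA_3$ and $\sB_2$, and let $2\in R_2^\times$. If $E_1(R_1)\simeq E_2(R_2)$, then all localizations of $R_1$ at maximal ideals are $\F_2$, and those of $R_2$ are $\F_3$.
\end{prop}
\begin{proof}
Let $\theta$ be an isomorphism, and let $\m_1,\m_2$ be corresponding maximal ideals. By Proposition~\ref{BT} the residue fields are $\F_2$ and $\F_3$. Let $g\in C(\m_1)$. Choose finitely generated subrings $R\subseteq R_1$ and $R'\subseteq R_2$ as in Remark~\ref{descent}, with $g\in E_1(R)$ and $\theta(E_1(R))\le G_2(R')$. Put $S=R'/(\m_2\cap R')^j$.

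By Lemma~\ref{factor}, $\theta_S$ factors through the elementary group over a finite local quotient of $R$, in which $g$ has order a power of $2$. But $\theta_S(g)$ lies in a $3$-group, so it is trivial. By Krull's theorem, $\theta(g)$ is trivial over $(R_2)_{\m_2}$. Thus all of $C(\m_2)$ becomes trivial there, including the elements $y(r)$ with $r\in\m_2$. Hence $\m_2(R_2)_{\m_2}=0$. The argument for $R_1$ is symmetric.
\end{proof}

\end{document}
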